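\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sch}{\mathcal S}
\newcommand{\e}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Compactness of Fourier integral operators by thresholding the Gabor matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Fern\'andez, Galbis and Primo on compact Fourier integral operators between weighted modulation spaces. Finite rank approximations are obtained by deleting the small entries of the Gabor matrix, and Schur's test bounds the error. We also extend their characterization in terms of the symbol from quadratic phases to all tame phases.
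\end{abstract}

\section{Introduction}

This note concerns the compactness of {\it Fourier integral operators} (FIOs) between weighted modulation spaces. The boundedness of these operators was studied by means of Gabor frames in \cite{CGN,CGNR,CNR}, and the compact ones were characterized by Fern\'andez, Galbis and Primo \cite{FGP}. Our purpose is to give a simpler proof of that characterization, under the same hypotheses and for the whole range of exponents and weights.

The operators have the form
$$
Tf(x)=\int_{\R^d}e^{2\pi i\Phi(x,\eta)}\sigma(x,\eta)\hat f(\eta)\,d\eta .
$$
The phase $\Phi$ is real, smooth and {\it tame}, that is,
$$
\partial^\alpha\Phi\in L^\infty(\R^{2d})\ \ \text{for }|\alpha|\geq 2,
\qquad \inf_{\R^{2d}}|\det\partial^2_{x,\eta}\Phi|>0 .
$$
By the global inverse function theorem (see \cite{CNR}), the relations
\begin{equation}\label{eq:chi}
y=\nabla_\eta\Phi(x,\eta),\qquad \xi=\nabla_x\Phi(x,\eta)
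\end{equation}
determine a bilipschitz bijection $\chi(y,\eta)=(x,\xi)$ of $\R^{2d}$, the {\it canonical transformation}. The symbol $\sigma$ belongs to $M^\infty_{1\otimes v_{s_0}}(\R^{2d})$ for some $s_0>2d$. If $\{\pi(\lambda)g\}_{\lambda\in\Lambda}$ is a Parseval Gabor frame with a Schwartz window, the numbers $a_{\mu,\lambda}=\langle T\pi(\lambda)g,\pi(\mu)g\rangle$ satisfy
\begin{equation}\label{eq:decay}
|a_{\mu,\lambda}|\leq C\langle\mu-\chi(\lambda)\rangle^{-s_0},\qquad \lambda,\mu\in\Lambda .
\end{equation}
This estimate is due to Cordero, Gr\"ochenig and Nicola \cite[Theorem 3.3]{CGN}, following Cordero, Nicola and Rodino \cite{CNR}.

Let $0\leq s<s_0-2d$, let $m$ be a $v_s$-moderate weight and let $1\leq p\leq\infty$. The main result of \cite{FGP} (Theorems 3.9--3.11 there) says that $T:M^p_{m\circ\chi}\to M^p_m$ is compact exactly when the matrix $(a_{\mu,\lambda})$ tends to zero along each diagonal parallel to the graph of $\chi$. Thus $p$ and $m$ play no role. The proof in \cite{FGP} introduces a class of matrices adapted to a discretization of $\chi$, splits that discretization into injective pieces, and expands each matrix in a series of shifted diagonal operators. It also relies on transposed maps and weak$^\ast$ convergence.

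Stockdale and Waters \cite[Proposition 2.10]{SW} later obtained a sufficient condition of the same kind for $p<\infty$, allowing more general weights and kernels. They estimate separately the parts of the kernel near the graph and far from it, and then apply the compactness criterion of D\"orfler, Feichtinger and Gr\"ochenig \cite{DFG}. For pseudodifferential operators (PSDOs) see also \cite{FG,NPTT}.

We sort the entries by size instead of by position. Under the condition on the diagonals, only finitely many entries exceed $\e$ in modulus, and all the others satisfy
$$
|a_{\mu,\lambda}|\leq\e^{\theta}|a_{\mu,\lambda}|^{1-\theta}.
$$
For small $\theta>0$ the last factor still decays fast enough for Schur's test. Hence $T$ lies within $C\e^\theta$ of an operator of finite rank. The estimate that gives boundedness therefore gives compactness too, with no series of operators, no splitting into near and far parts and no compactness criterion. For the converse we test $T$ on the same vectors as \cite{FGP}, but we only need that a coordinatewise null sequence in a compact subset of $\ell^\infty$ is norm null. Both arguments are contained in the proof of Theorem \ref{th:main}, and they treat $p=\infty$ like any other exponent.

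The tools themselves are not new. Schur's test is used for the boundedness of FIOs in \cite{CGNR}. Discarding small entries and estimating the rest through summability with an exponent below one is a standard device in matrix compression; see Cand\`es and Demanet \cite{CD} and Grohs and Obermeier \cite[Section 5]{GO}. What we contribute is its use in this problem.

To keep the proof self-contained we include a short derivation of \eqref{eq:decay}, along the lines of \cite{CGN,CNR}. It also shows that $T$ is compact if and only if $\sigma\in M^0(\R^{2d})$ (Theorem \ref{th:symbol}). In \cite{FGP} this condition is proved to be sufficient for all tame phases and necessary for quadratic ones. We end by recovering the results of \cite{FGP} on mixed norms and on PSDOs.

\section{Preliminaries}

The letter $C$ stands for a constant that may change from line to line. Our reference for time-frequency analysis is \cite{Gbook}.

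\subsection{Modulation spaces}

We write $\langle z\rangle=(1+|z|^2)^{1/2}$ and $v_s(z)=\langle z\rangle^s$. For $s\geq0$, a positive measurable function $m$ is {\it $v_s$-moderate} if $m(z+w)\leq Cm(z)v_s(w)$ for all $z,w$. Since $\chi$ is Lipschitz, $m\circ\chi$ is then $v_s$-moderate as well.

For $z=(y,\eta)\in\R^{2n}$ let $\pi(z)f(t)=e^{2\pi i\eta t}f(t-y)$. The short-time Fourier transform of $f\in\Sch'(\R^n)$ with window $g\in\Sch(\R^n)\setminus\{0\}$ is $V_gf(z)=\langle f,\pi(z)g\rangle$. The map $(f,g)\mapsto V_gf$ is continuous from $\Sch\times\Sch$ into $\Sch$. For a second window $h\in\Sch$ one has \cite[Lemma 11.3.3]{Gbook}
\begin{equation}\label{eq:window}
|V_hf|\leq\|g\|_2^{-2}\,|V_gf|\ast|V_hg| .
\end{equation}
The space $M^{p,q}_m$, $1\leq p,q\leq\infty$, is defined by the condition $mV_gf\in L^{p,q}$, the inner norm being the $L^p$ norm in $y$. We put $M^p_m=M^{p,p}_m$ and recall that $M^2=L^2$. The space $M^0$ is defined by the condition that $V_gf$ vanish at infinity. None of these spaces depends on the window. Our hypothesis on the symbol means that
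$$
|V_G\sigma(u,\zeta)|\leq C\langle\zeta\rangle^{-s_0},\qquad u,\zeta\in\R^{2d},
$$
for one, and hence every, non-zero $G\in\Sch(\R^{2d})$.

\subsection{Sequence spaces}

Fix a lattice $\Lambda=\alpha\Z^d\times\beta\Z^d$. The space $\ell^{p,q}_m(\Lambda)$ carries the norm
$$
\|c\|_{\ell^{p,q}_m}=\big\|\,\|m(\cdot,\eta)c(\cdot,\eta)\|_{\ell^p(\alpha\Z^d)}\big\|_{\ell^q(\beta\Z^d)},
$$
and $\ell^p_m=\ell^{p,p}_m$. Schur's test states that a matrix whose absolute row and column sums are at most $K$ has norm at most $K$ on every $\ell^p$, $1\leq p\leq\infty$. We use it as follows.

\begin{lemma}\label{lem:schur}
Let $\Gamma$ be a lattice in $\R^n$ and $r>n$. Suppose that $\phi:\Gamma\to\R^n$ satisfies $|\phi(\lambda)-\phi(\lambda')|\geq c|\lambda-\lambda'|$ with $c>0$. Then the matrix $(\langle\mu-\phi(\lambda)\rangle^{-r})_{\mu,\lambda\in\Gamma}$ is bounded on $\ell^p(\Gamma)$, $1\leq p\leq\infty$, with a bound depending only on $\Gamma$, $c$ and $r$.
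\end{lemma}

\begin{proof}
If the points of $E\subset\R^n$ are at mutual distance at least $2\delta>0$, integration over the disjoint balls $B(e,\delta)$ gives
$$
\sum_{e\in E}\langle t-e\rangle^{-r}\leq C_{\delta,r}\int_{\R^n}\langle t'\rangle^{-r}dt',\qquad t\in\R^n .
$$
Taking $E=\Gamma$ bounds the column sums, and taking $E=\phi(\Gamma)$ bounds the row sums.
\end{proof}

\subsection{Gabor frames}

From here on $g\in\Sch(\R^d)$ is such that $\{\pi(\lambda)g\}_{\lambda\in\Lambda}$ is a Parseval frame for $L^2(\R^d)$. For $1\leq p,q\leq\infty$ and every polynomially moderate $m$, the maps
$$
C_gf=(\langle f,\pi(\lambda)g\rangle)_{\lambda\in\Lambda},\qquad
D_gc=\sum_{\lambda\in\Lambda}c_\lambda\pi(\lambda)g
$$
are bounded and weak$^\ast$ continuous from $M^{p,q}_m$ into $\ell^{p,q}_m$ and from $\ell^{p,q}_m$ into $M^{p,q}_m$, respectively \cite[Section 12.2]{Gbook}. The expansion $f=D_gC_gf$ converges in $\Sch$ for $f\in\Sch$, and weakly in $\Sch'$ for $f\in\Sch'$.

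\subsection{Matrix representation of operators}

The {\it Gabor matrix} of a continuous operator $T:\Sch\to\Sch'$ is $A=(a_{\mu,\lambda})$, where $a_{\mu,\lambda}=\langle T\pi(\lambda)g,\pi(\mu)g\rangle$. Expanding $f\in\Sch$ gives $C_gTf=AC_gf$, so
\begin{equation}\label{eq:rep}
T=D_gAC_g\quad\text{on }\Sch(\R^d).
\end{equation}

The FIO $T$ is defined by $\langle Tf,h\rangle=\langle k,h\otimes\overline{\hat f}\,\rangle$ with $k=e^{2\pi i\Phi}\sigma$. Put $G=g\otimes\overline{\hat g}$. Taking for $f$ and $h$ time-frequency shifts of $g$, we find
\begin{equation}\label{eq:kernel}
|\langle T\pi(y,\eta)g,\pi(x,\xi)g\rangle|=\big|V_Gk\big((x,\eta),(\xi,y)\big)\big| .
\end{equation}
The next two statements are essentially those of \cite[Section 3]{CGN}. A reader who accepts \eqref{eq:decay} does not need them for Theorem \ref{th:main}.

\begin{lemma}\label{lem:chirp}
Let $\Phi$ be a real smooth function on $\R^{2d}$ whose derivatives of order at least two are bounded. For every $N>0$ and $\tau\in\Sch'(\R^{2d})$,
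$$
\big|V_G(e^{2\pi i\Phi}\tau)(u,\zeta+\nabla\Phi(u))\big|\leq C_N\,(|V_G\tau|\ast v_{-N})(u,\zeta),\qquad u,\zeta\in\R^{2d}.
$$
\end{lemma}

\begin{proof}
Write $\Phi(u+t)=\Phi(u)+\nabla\Phi(u)t+R_u(t)$ and $G_u=e^{-2\pi iR_u}G$. The left-hand side equals $|V_{G_u}\tau(u,\zeta)|$. Uniformly in $u$, we have $|\nabla R_u(t)|\leq C|t|$ and each higher derivative of $R_u$ is bounded. So $\{G_u\}$ is a bounded subset of $\Sch$, and $|V_{G_u}G|\leq C_Nv_{-N}$ for all $u$. Now apply \eqref{eq:window}.
\end{proof}

\begin{proposition}\label{prop:decay}
If $\Phi$ is tame and $\sigma\in M^\infty_{1\otimes v_{s_0}}(\R^{2d})$, then \eqref{eq:decay} holds.
\end{proposition}

\begin{proof}
Let $\lambda=(y,\eta)$, $\mu=(x,\xi)$ and $\zeta=(\xi,y)-\nabla\Phi(x,\eta)$. We combine \eqref{eq:kernel} with Lemma \ref{lem:chirp} for some $N>4d+s_0$. Since $\langle\zeta-\zeta'\rangle^{-s_0}\leq C\langle\zeta\rangle^{-s_0}\langle\zeta'\rangle^{s_0}$, this yields $|a_{\mu,\lambda}|\leq C\langle\zeta\rangle^{-s_0}$. By \eqref{eq:chi}, the point $z=(\nabla_\eta\Phi(x,\eta),\eta)$ satisfies $\chi(z)=(x,\nabla_x\Phi(x,\eta))$. Hence
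$$
|\mu-\chi(\lambda)|\leq|\mu-\chi(z)|+C|z-\lambda|\leq C|\zeta|,
$$
and \eqref{eq:decay} follows.
\end{proof}

\section{Compactness of FIOs}

\subsection{FIOs on $M^p_m$}

In this subsection and the next, $T$ is a FIO with tame phase and symbol in $M^\infty_{1\otimes v_{s_0}}(\R^{2d})$, and $0\leq s<s_0-2d$. We fix any map $\chi':\Lambda\to\Lambda$ such that $\chi'-\chi$ is bounded on $\Lambda$. The {\it diagonal} of index $\gamma\in\Lambda$ consists of the positions $(\mu,\lambda)$ with $\mu=\chi'(\lambda)+\gamma$. The diagonals partition $\Lambda\times\Lambda$, and on each of them $\langle\mu-\chi(\lambda)\rangle$ is comparable to $\langle\gamma\rangle$, with constants independent of $\gamma$. A $v_s$-moderate weight satisfies
\begin{equation}\label{eq:weight}
C^{-1}\langle\mu-\chi(\lambda)\rangle^{-s}\leq\frac{m(\mu)}{m(\chi(\lambda))}\leq C\langle\mu-\chi(\lambda)\rangle^{s}.
\end{equation}

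\begin{lemma}\label{lem:bound}
Let $m$ be $v_s$-moderate, $1\leq p\leq\infty$ and $r>2d+s$. A matrix $B$ with $|b_{\mu,\lambda}|\leq K\langle\mu-\chi(\lambda)\rangle^{-r}$ maps $\ell^p_{m\circ\chi}$ into $\ell^p_m$ with norm at most $CK$, where $C$ is independent of $B$ and $K$.
\end{lemma}

\begin{proof}
By \eqref{eq:weight},
$$
m(\mu)|(Bc)_\mu|\leq CK\sum_{\lambda\in\Lambda}\langle\mu-\chi(\lambda)\rangle^{-(r-s)}\,m(\chi(\lambda))|c_\lambda| .
$$
Apply Lemma \ref{lem:schur} with $\phi=\chi$.
\end{proof}

By \eqref{eq:decay}, \eqref{eq:rep} and Lemma \ref{lem:bound}, $D_gAC_g$ is a bounded extension of $T$ from $M^p_{m\circ\chi}$ into $M^p_m$, and we call it $T$ again. For $p<\infty$ it is the only one. For $p=\infty$ it is the only weak$^\ast$ continuous one: the bound on the row sums makes $A$ the transpose of a bounded map $\ell^1_{1/m}\to\ell^1_{1/(m\circ\chi)}$, and $\Sch$ is weak$^\ast$ dense.

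\begin{theorem}[Fern\'andez, Galbis and Primo]\label{th:main}
Let $\Phi$ be tame, $\sigma\in M^\infty_{1\otimes v_{s_0}}(\R^{2d})$ and $0\leq s<s_0-2d$. These four statements are equivalent.
\begin{itemize}
\item[(1)] $T$ is compact on $L^2(\R^d)$.
\item[(2)] There are $p\in[1,\infty]$ and a $v_s$-moderate weight $m$ such that $T:M^p_{m\circ\chi}\to M^p_m$ is compact.
\item[(3)] $T:M^p_{m\circ\chi}\to M^p_m$ is compact for all $p\in[1,\infty]$ and all $v_s$-moderate weights $m$.
\item[(4)] For each $\gamma\in\Lambda$, $\langle T\pi(\lambda)g,\pi(\chi'(\lambda)+\gamma)g\rangle\to0$ as $|\lambda|\to\infty$ in $\Lambda$.
\end{itemize}
\end{theorem}

\begin{proof}
Taking $p=2$ and $m=1$ gives $(3)\Rightarrow(1)\Rightarrow(2)$.

\medskip
$(4)\Rightarrow(3)$. For $\e>0$, let $A_\e$ be obtained from $A$ by replacing with zero the entries of modulus at most $\e$. The surviving entries lie on finitely many diagonals by \eqref{eq:decay}, and each diagonal contains finitely many of them by (4). So $D_gA_\e C_g$ has finite rank. Choose $\theta>0$ with $(1-\theta)s_0>2d+s$. Every deleted entry satisfies
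$$
|a_{\mu,\lambda}|\leq\e^\theta|a_{\mu,\lambda}|^{1-\theta}\leq C\e^\theta\langle\mu-\chi(\lambda)\rangle^{-(1-\theta)s_0}.
$$
Lemma \ref{lem:bound}, applied to $A-A_\e$, gives
\begin{equation}\label{eq:rate}
\|T-D_gA_\e C_g\|_{M^p_{m\circ\chi}\to M^p_m}\leq C\e^\theta .
\end{equation}
Letting $\e\to0$, we see that $T$ is compact.

\medskip
$(2)\Rightarrow(4)$. The functions $f_\lambda=\pi(\lambda)g/m(\chi(\lambda))$ are bounded in $M^p_{m\circ\chi}$, being the images under $D_g$ of vectors of norm one. Since $f\mapsto mC_gf$ is bounded from $M^p_m$ into $\ell^\infty$, the sequences
$$
u_\lambda=mC_gTf_\lambda=\Big(\frac{m(\mu)}{m(\chi(\lambda))}\,a_{\mu,\lambda}\Big)_{\mu\in\Lambda}
$$
lie in a compact subset of $\ell^\infty$. By \eqref{eq:decay} and \eqref{eq:weight}, they tend to zero in each coordinate as $|\lambda|\to\infty$. So zero is the only possible norm limit of a subsequence, and $\|u_\lambda\|_\infty\to0$. Using \eqref{eq:weight} once more,
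$$
|a_{\chi'(\lambda)+\gamma,\lambda}|\leq C\langle\gamma\rangle^s\|u_\lambda\|_\infty\longrightarrow0 . \qedhere
$$
\end{proof}

These conditions are also equivalent to the compactness of $A$ on $\ell^2(\Lambda)$, because $T=D_gAC_g$ and $A=C_gTD_g$. The proof gives a little more than the statement: one family of finite rank operators serves for all $p$ and $m$, and \eqref{eq:rate} holds for every $0<\theta<1-(2d+s)/s_0$.

We now express compactness through the symbol. For quadratic phases the next result is \cite[Theorem 3.14]{FGP}. Its sufficiency part is \cite[Theorem 3.12]{FGP}; see also \cite[Theorem 1.8]{SW}. As in \cite[Section 4]{CGNR}, the point is that one can pass from the Gabor matrix back to the symbol.

\begin{theorem}\label{th:symbol}
For every tame phase, the statements of Theorem \ref{th:main} are equivalent to $\sigma\in M^0(\R^{2d})$.
\end{theorem}

\begin{proof}
For $N>4d$, convolution with $v_{-N}$ preserves $C_0(\R^{4d})$. The map $(u,\zeta)\mapsto(u,\zeta+\nabla\Phi(u))$ is a homeomorphism of $\R^{4d}$. Hence Lemma \ref{lem:chirp}, applied to $\Phi$ and to $-\Phi$, shows that $\sigma\in M^0$ if and only if $k\in M^0$. By \eqref{eq:kernel}, this means that
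\begin{equation}\label{eq:c0}
\langle T\pi(z)g,\pi(w)g\rangle\longrightarrow0\quad\text{as }|z|+|w|\to\infty\text{ in }\R^{4d}.
\end{equation}
Clearly \eqref{eq:c0} implies (4). Conversely, let $T$ be compact on $L^2$. As $|z|\to\infty$ we have $\pi(z)g\to0$ weakly, so $\|T\pi(z)g\|_2$ and $\|T^\ast\pi(z)g\|_2$ tend to zero. The Cauchy--Schwarz inequality then gives \eqref{eq:c0}.
\end{proof}

\subsection{FIOs on $M^{p,q}_m$}

When $p\neq q$, tameness alone does not guarantee boundedness \cite{CNR}. Following \cite{CNR,FGP}, we assume in addition that
\begin{equation}\label{eq:mixed}
\sup_{x,x',\eta}|\nabla_x\Phi(x,\eta)-\nabla_x\Phi(x',\eta)|<\infty .
\end{equation}

\begin{lemma}\label{lem:mixed}
Under \eqref{eq:mixed}, Lemma \ref{lem:bound} holds from $\ell^{p,q}_{m\circ\chi}$ into $\ell^{p,q}_m$ for all $1\leq p,q\leq\infty$.
\end{lemma}

\begin{proof}
By \eqref{eq:weight}, it suffices to show that $H=(\langle\mu-\chi(\lambda)\rangle^{-2t})$ is bounded on $\ell^{p,q}$ when $t>d$. Write $\chi=(\chi_1,\chi_2)$ and $\psi(\eta)=\nabla_x\Phi(0,\eta)$. By \eqref{eq:chi} and \eqref{eq:mixed}, $\chi_2(y,\eta)-\psi(\eta)$ is bounded. So, for $\lambda=(y,\eta)$ and $\mu=(x,\xi)$,
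$$
\langle\mu-\chi(\lambda)\rangle^{-2t}\leq C\langle x-\chi_1(y,\eta)\rangle^{-t}\langle\xi-\psi(\eta)\rangle^{-t}.
$$
From \eqref{eq:chi} we also have
$$
y=\nabla_\eta\Phi(\chi_1(y,\eta),\eta),\qquad \chi^{-1}(0,\psi(\eta))=(\nabla_\eta\Phi(0,\eta),\eta).
$$
As $\nabla_\eta\Phi$ and $\chi^{-1}$ are Lipschitz, the maps $\chi_1(\cdot,\eta)$ and $\psi$ satisfy the hypothesis of Lemma \ref{lem:schur} with a common constant. Minkowski's inequality and that lemma for $\chi_1(\cdot,\eta)$ give
$$
\|(Hc)(\cdot,\xi)\|_{\ell^p}\leq C\sum_{\eta\in\beta\Z^d}\langle\xi-\psi(\eta)\rangle^{-t}\|c(\cdot,\eta)\|_{\ell^p}.
$$
The same lemma for $\psi$ bounds the $\ell^q$ norm of the right-hand side by $C\|c\|_{\ell^{p,q}}$.
\end{proof}

Thus $D_gAC_g$ extends $T$ to a bounded operator from $M^{p,q}_{m\circ\chi}$ into $M^{p,q}_m$. It is again weak$^\ast$ continuous. Indeed, the rows of the weighted matrix $(a_{\mu,\lambda}m(\mu)/m(\chi(\lambda)))$ are summable, so its transpose, which is bounded on $\ell^{p',q'}$, preserves the closure of the finite sequences. That closure is the predual of $\ell^{p,q}$.

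\begin{theorem}[{\cite[Theorem 3.21]{FGP}}]\label{th:mixed}
Under \eqref{eq:mixed}, Theorem \ref{th:main} remains true when (2) and (3) refer to $T:M^{p,q}_{m\circ\chi}\to M^{p,q}_m$ with $p,q\in[1,\infty]$.
\end{theorem}

\begin{proof}
Repeat the proof of Theorem \ref{th:main}, using Lemma \ref{lem:mixed} and the inclusion $\ell^{p,q}\subset\ell^\infty$.
\end{proof}

\subsection{PSDOs on $M^{p,q}_m$}

For PSDOs, thresholding also handles the larger symbol class $M^{\infty,1}_{1\otimes v_s}$. Let $L_\sigma$ be the operator with Weyl symbol $\sigma\in M^{\infty,1}_{1\otimes v_s}(\R^{2d})$, $s\geq0$, and let $A$ be its Gabor matrix. We quote two facts from Gr\"ochenig \cite[Lemma 3.1 and Theorem 3.2]{G06}. First, if $W\in\Sch(\R^{2d})$ is the Wigner distribution of $g$ and $j(x,\xi)=(\xi,-x)$, then
\begin{equation}\label{eq:weyl}
|\langle L_\sigma\pi(z)g,\pi(w)g\rangle|=\Big|V_W\sigma\Big(\frac{w+z}{2},j(w-z)\Big)\Big| .
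\end{equation}
Second, $|a_{\mu,\lambda}|\leq h(\mu-\lambda)$ for some $h\in\ell^1_{v_s}(\Lambda)$. By Young's inequality, a matrix dominated in this way has norm at most $C\|h\|_{\ell^1_{v_s}}$ on $\ell^{p,q}_m$ when $m$ is $v_s$-moderate. So $D_gAC_g$ extends $L_\sigma$ as before.

\begin{theorem}[{\cite[Theorem 3.22]{FGP}}]
Let $\sigma\in M^{\infty,1}_{1\otimes v_s}(\R^{2d})$, $1\leq p,q\leq\infty$, and let $m$ be $v_s$-moderate. Then $L_\sigma$ is compact on $M^{p,q}_m$ if and only if $\sigma\in M^0(\R^{2d})$.
\end{theorem}

\begin{proof}
We follow the proof of Theorem \ref{th:main} with $\chi$ and $\chi'$ the identity. Since $v_sh$ tends to zero, the sequences $u_\lambda$ still tend to zero coordinatewise, so compactness implies (4). If (4) holds, then $A_\e$ has finitely many non-zero entries, and those of $A-A_\e$ are bounded by $\min\{\e,h(\mu-\lambda)\}$. By dominated convergence,
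$$
\|L_\sigma-D_gA_\e C_g\|\leq C\sum_{\gamma\in\Lambda}\min\{\e,h(\gamma)\}\,v_s(\gamma)\longrightarrow0\quad\text{as }\e\to0 .
$$
So compactness on $M^{p,q}_m$ is equivalent to (4), and hence to compactness on $L^2$. By \eqref{eq:weyl}, $\sigma\in M^0$ is equivalent to \eqref{eq:c0} for $L_\sigma$, and we conclude as in Theorem \ref{th:symbol}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CD} E.J. Cand\`es, L. Demanet; {\em The curvelet representation of wave propagators is optimally sparse}, Comm. Pure Appl. Math. {\bf 58} (2005), 1472--1528.

\bibitem{CGN} E. Cordero, K. Gr\"ochenig, F. Nicola; {\em Approximation of Fourier integral operators by Gabor multipliers}, J. Fourier Anal. Appl. {\bf 18} (2012), 661--684.

\bibitem{CGNR} E. Cordero, K. Gr\"ochenig, F. Nicola, L. Rodino; {\em Wiener algebras of Fourier integral operators}, J. Math. Pures Appl. {\bf 99} (2013), 219--233; arXiv:1201.4079.

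\bibitem{CNR} E. Cordero, F. Nicola, L. Rodino; {\em Time-frequency analysis of Fourier integral operators}, Commun. Pure Appl. Anal. {\bf 9} (2010), 1--21.

\bibitem{DFG} M. D\"orfler, H.G. Feichtinger, K. Gr\"ochenig; {\em Compactness criteria in function spaces}, Colloq. Math. {\bf 94} (2002), 37--50.

\bibitem{FG} C. Fern\'andez, A. Galbis; {\em Some remarks on compact Weyl operators}, Integral Transforms Spec. Funct. {\bf 18} (2007), 599--607.

\bibitem{FGP} C. Fern\'andez, A. Galbis, E. Primo; {\em Compactness of Fourier integral operators on weighted modulation spaces}, Trans. Amer. Math. Soc. {\bf 372} (2019), 733--753. Theorem numbers refer to arXiv:1710.06210.

\bibitem{Gbook} K. Gr\"ochenig; Foundations of Time-Frequency Analysis, {\em Birkh\"auser} (2001).

\bibitem{G06} K. Gr\"ochenig; {\em Time-frequency analysis of Sj\"ostrand's class}, Rev. Mat. Iberoam. {\bf 22} (2006), 703--724.

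\bibitem{GO} P. Grohs, A. Obermeier; {\em Optimal adaptive ridgelet schemes for linear transport equations}, arXiv:1409.1881.

\bibitem{NPTT} E. Nabizadeh Morsalfard, C. Pfeuffer, N. Teofanov, J. Toft; {\em Compactness for pseudo-differential and Toeplitz operators on modulation spaces}, arXiv:2604.10921.

\bibitem{SW} C.B. Stockdale, C. Waters; {\em Compact pseudodifferential and Fourier integral operators via localization}, arXiv:2409.15096.

\end{thebibliography}

\end{document}
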